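\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\def\ent{{\operatorname{h}}}
\def\ter{{\operatorname{ter}}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On common factors of subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Perron number $\lambda$ we construct a topologically mixing sofic system of entropy $\log\lambda$ that is a factor of every topologically mixing subshift of finite type, and of every topologically mixing sofic system of almost finite type, of entropy at least $\log\lambda$. We also prove that finitely many topologically transitive subshifts of finite type of equal entropy always have a common sofic factor of that entropy.
\end{abstract}
\maketitle

\section{Introduction}

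Given a finite alphabet $\Sigma$, we write $S$ for the left shift on $\Sigma^{\Z}$, and we call a closed $S$-invariant subset of $\Sigma^{\Z}$ a subshift. A homomorphism is a continuous map between subshifts that commutes with $S$, and its image is a factor of its domain. The subshifts of finite type are those that can be described by finitely many forbidden words, and their factors are the sofic systems \cite{We}. Our general reference is \cite{LM}. The entropies of topologically mixing subshifts of finite type are the logarithms of the Perron numbers, that is, of the algebraic integers $\lambda\geq1$ that exceed the moduli of their other conjugates \cite{L}.

Factors of smaller entropy are well understood. Boyle \cite{B} showed that periodic points are the only obstruction if the factor is mixing and of finite type, and Krieger \cite{Kr2} gave a criterion for mixing sofic factors. This paper is about factors of equal entropy.

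Transitive subshifts of finite type of equal entropy have a common finite-to-one extension, by the theorems of Parry \cite{P} and of Adler and Marcus \cite{AM}. The common factor problem, which goes back to that work, asks whether they also have a common finite-to-one factor. For entropy $\log n$, $n\in\N$, they do, since Marcus \cite{M1} proved that all of them factor onto the full $n$-shift. Karabed and Marcus \cite{KM} extended this to sofic systems of almost finite type, and showed that it fails for general sofic systems. For other entropies, Lind \cite{L} found mixing subshifts of finite type without a common finite-to-one factor of finite type. His obstruction is spectral. Nasu \cite{N} extended the spectral constraint to sofic factors, but Williams \cite{Wi1} showed that the spectrum in question can have negative trace for a sofic system, so that Lind's argument does not carry over. Further constraints on sofic factors are in \cite{Wi2,TW}. To our knowledge the common factor problem has remained open for sofic factors.

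In Section 5 we solve it in the affirmative: finitely many transitive subshifts of finite type have a common finite-to-one factor if and only if their entropies agree (Theorem 5.2). In the mixing case the factor can be chosen to depend on the entropy alone. For every Perron number $\lambda$ there is one mixing sofic system $Y_\lambda$ of entropy $\log\lambda$ that is a factor of all mixing systems of finite type, or of almost finite type, of entropy at least $\log\lambda$ (Theorem 5.1). Thus $Y_\lambda$ does for $\log\lambda$ what the full $n$-shift does for $\log n$.

Section 2 contains notation and the definition of a flexible presentation of a sofic system. In Section 3 we construct a sofic system that has flexible presentations in finitely many prescribed ideal classes. We start from the realization theorem of Kim, Ormes and Roush \cite{KOR}, and we use the device, familiar from \cite{BH,KOR}, of absorbing negative entries by the exponential growth of a subgraph. In Section 4 we construct homomorphisms onto sofic systems with a flexible presentation. The closest earlier results are those of Boyle, Marcus and Trow \cite{BMT} and of Ashley \cite{A1,A2} on right closing maps onto subshifts of finite type. We share with them the use of eigenvectors as measures on sets of paths, and the use of markers together with a separate coding on a subsystem, which comes from \cite{Kr1,B}. The additional freedom here is the exchange of vertices that have the same future. Our maps need not lift to the presenting graph.

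\section{Preliminaries}

Graphs are finite and directed. A graph $G$ has vertex set $V(G)$, adjacency matrix $A_G$ and edge shift $X_G$. It is essential if every vertex has an incoming and an outgoing edge. A path $\gamma$ has length $|\gamma|$ and terminal vertex $\ter(\gamma)$. Elements of $\Z^{V(G)}$ are row vectors, and we identify vertices and sets of vertices with their indicator vectors. Topological entropy is denoted by $\ent$. Inequalities between polynomials are meant coefficientwise.

A homomorphism is right (left) closing if it identifies no two distinct left (right) asymptotic points. A transitive sofic system $X$ has a right resolving Fischer cover $\rho:X_G\to X$, and $G$ is primitive if $X$ is mixing. The system is of almost finite type \cite{M2} precisely if $\rho$ is also left closing \cite{BKM}. In this case a point that contains a synchronizing word has only one preimage.

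Set $\Lambda=\Z[t,t^{-1}]$. The dimension module $E(G)$ is the $\Lambda$-module with generators $v\in V(G)$ and relations $v=t\,(vA_G)$. It is the direct limit of $\Z^{V(G)}$ under $A_G$, with $t^{-1}$ acting as $A_G$. So every element has, for all large $h$, the form $t^hx$ with $x\in\Z^{V(G)}$, and $x$ vanishes in $E(G)$ if and only if $xA_G^h=0$ for some $h$. A square matrix $Q$ over $t\Z_+[t]$ describes a graph, in which each monomial $t^a$ of $Q_{vv'}$ stands for a path of length $a$ from $v$ to $v'$ through new vertices. The module of this graph is presented by the relations $v=\sum_{v'}Q_{vv'}v'$.

Let $G$ be primitive with spectral radius $\lambda>1$. A \emph{weight} is a positive right eigenvector $w$ of $A_G$ with entries in $\Q(\lambda)$. We write $w(x)=x\cdot w$, and we extend $w$ to $E(G)$ by $w(tx)=\lambda^{-1}w(x)$. The \emph{weight group}
$$
M(w)=w(E(G))
$$
is a finitely generated $\Z[\lambda^{\pm1}]$-module, and it is dense in $\mathbb R$. We give the cylinder $[\gamma]$ of right infinite paths that begin with $\gamma$ the weight $\lambda^{-|\gamma|}w(\ter(\gamma))$. This defines an additive function on compact-open sets of paths.

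\begin{lemma}
\textup{(a)} If $s\in M(w)$ is positive, then for all large $h$ there is an $x\in\Z_+^{V(G)}$ with $w(x)=\lambda^hs$.

\textup{(b)} A compact-open set of weight $s_1+\dots+s_k$, where $0\le s_i\in M(w)$, is a disjoint union of compact-open sets of weights $s_1,\dots,s_k$.
\end{lemma}

\begin{proof}
If $z\in\Z^{V(G)}$ and $w(z)>0$, then $zA_G^j$ is positive for large $j$. This gives (a). In (b) we can assume that all $s_i$ are positive. For large $h$ the set is a union of cylinders of length $h$, and there are integer vectors $z_i$, $i<k$, of weights $\lambda^hs_i$. Choose $z_k$ so that $\sum_iz_i$ counts the terminal vertices of these cylinders. For large $j$, distribute the cylinders of length $h+j$ according to the vectors $z_iA_G^j$.
\end{proof}

Let $H$ be a labeled primitive graph with adjacency matrix $B$ and weight $w$. We denote by $\Gamma^+(q)$ the set of label sequences of the right infinite paths from the vertex $q$. Vertices $q,q'$ are \emph{twins} if $\Gamma^+(q)=\Gamma^+(q')$ and $w(q)=w(q')$. Let $\Delta\subset\Z^{V(H)}$ be the group generated by the differences of twins. We call $H$ \emph{flexible} if it has a loop, and if for every $z\in\Z^{V(H)}$ with $w(z)=0$ there is a $k$ such that
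\begin{equation*}
zB^k\in\sum_{j\geq0}\Delta B^j. \tag{2.1}
\end{equation*}

We will use the following known results.

\smallskip\noindent
(I) \cite{KOR} Let $\lambda_1,\dots,\lambda_d$ be nonzero complex numbers with $\lambda_1>|\lambda_i|$ for $i>1$. Assume that $\prod_i(1-\lambda_it)$ has integer coefficients, and that in
\begin{equation*}
\prod_i(1-\lambda_it)=\prod_{n\geq1}(1-t^n)^{o_n} \tag{2.2}
\end{equation*}
all $o_n$ are nonnegative. (The number $no_n$ is the $n$-th net trace.) Then $(\lambda_i)$ is the nonzero spectrum of a primitive graph.

\smallskip\noindent
(II) \cite{Kr1} A subshift embeds into a mixing subshift of finite type of larger entropy if, for every $n$, the latter has at least as many points of least period $n$.

\smallskip\noindent
(III) \cite[Lemma 2]{Kr1}, \cite[Lemma 10.1.8]{LM} For a subshift $X$ and $n\geq2$ there is a compact-open $F\subset X$ such that the sets $S^iF$, $0\le i<n$, are disjoint, and such that $x_{[-n,n]}$ has a period less than $n$ whenever $S^ix\notin F$ for $|i|<n$. By the theorem of Fine and Wilf, applied to consecutive windows, $x_I$ then has a period less than $n$ for every interval $I$ of length at least $2n$ such that $S^ix\notin F$ for $i\in I$.

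\smallskip\noindent
(IV) \cite[Corollary 4.4.9, Theorem 8.1.16]{LM} A proper subshift of a transitive sofic system has smaller entropy. A homomorphism on a transitive sofic system preserves entropy if and only if it is finite-to-one. For the labeling of an irreducible graph this holds if and only if every path is determined by its label and its two endpoints.

\smallskip\noindent
(V) \cite[Corollary 2.6]{B} A mixing subshift of finite type with a fixed point is a factor of every mixing sofic system of larger entropy.

\section{Auxiliary graphs}

\begin{lemma}
Let $\lambda>1$ be a Perron number. There is a primitive graph whose nonzero spectrum consists of the conjugates of $\lambda$ and of roots of unity, all with multiplicity one.
\end{lemma}

\begin{proof}
For the conjugates of $\lambda$ the exponents in (2.2) satisfy $o_n\sim\lambda^n/n$. Choose $n_0$ such that $o_n\geq1$ for $n>n_0$. For $n\le n_0$ and distinct primes $p,q>n_0$, the polynomial
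$$
\Phi_{pq}(t^n)=\frac{(1-t^n)(1-t^{npq})}{(1-t^{np})(1-t^{nq})}
$$
has simple roots. They are roots of unity whose orders divide $npq$ and are divisible by $pq$. Multiplication by this polynomial raises $o_n$ and $o_{npq}$ by one, and lowers $o_{np}$ and $o_{nq}$ by one. Multiply by such polynomials, with new primes each time, until $o_n\ge0$ for $n\le n_0$. No exponent is lowered twice and no root is repeated. Apply (I).
\end{proof}

Let $\pi$ be a map from a finite set $\Omega$ into an abelian group, extended additively to $\Z^\Omega$. A \emph{null set} is a nonempty $J\subset\Omega$ with $\pi(J)=0$.

\begin{lemma}
For every finite subset $\Theta$ of an abelian group there is an $L$ with the following property. If $\pi:\Omega\to\Theta$ takes every value at least $L$ times, and if $\Omega$ is a null set, then the null sets generate the kernel of $\pi$ in $\Z^\Omega$, and all relations among them follow from the relations $J\cup J'=J+J'$ for disjoint null sets $J,J'$.
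\end{lemma}

\begin{proof}
The monoid $\mathcal M=\{x\in\Z_+^\Theta:\sum_\theta x_\theta\theta=0\}$ is finitely generated by Gordan's lemma, and finitely presented by R\'edei's theorem. Let $b\geq1$ bound the coordinate sums of the generators and of the two sides of the defining relations. Set $L=3b$.

The type of an element of $\Z^\Omega$ is its image in $\Z^\Theta$. The type of a null set is in $\mathcal M$, and every decomposition of the type in $\mathcal M$ comes from a partition of the set. The type of $\Omega$ is strictly positive. Hence $\mathcal M$ generates the group $\{x\in\Z^\Theta:\sum x_\theta\theta=0\}$, and each $\omega\in\Omega$ lies in a null set of size at most $b$ that avoids any $2b$ other given points.

Let $\mathcal G$ be the abelian group with a generator $\langle J\rangle$ for every null set, and with the stated relations. Let $\omega\neq\omega'$ and $\pi(\omega)=\pi(\omega')$. For a null set $J$ of size at most $b$ that contains $\omega$ but not $\omega'$, let $J^*$ arise from $J$ by replacing $\omega$ with $\omega'$, and set
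$$
\delta(\omega,\omega')=\langle J^*\rangle-\langle J\rangle.
$$
This does not depend on $J$. Indeed, if $J_1\cap J_2=\{\omega\}$, then $J_1^*\cup J_2=J_1\cup J_2^*$, and both unions are disjoint. In general we compare $J_1$ and $J_2$ with a third set that meets each of them only in $\omega$.

It follows that $\delta$ is antisymmetric and that $\delta(\omega,\omega')+\delta(\omega',\omega'')=\delta(\omega,\omega'')$. So $\delta(\omega,\omega')=d(\omega')-d(\omega)$ for some $d:\Omega\to\mathcal G$. The expression
$$
\kappa(J)=\langle J\rangle-\sum_{\omega\in J}d(\omega)
$$
is additive on disjoint unions, and for sets of size at most $b$ it depends only on the type. Its values on the generators of $\mathcal M$ therefore respect the defining relations, and they define a homomorphism $\kappa$ on the group generated by $\mathcal M$. The homomorphism
$$
\xi\mapsto\kappa(\text{type of }\xi)+\sum_\omega\xi_\omega d(\omega),\qquad \xi\in\ker\pi,
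$$
sends every null set $J$ to $\langle J\rangle$. Hence the natural map $\mathcal G\to\ker\pi$ is injective. It is surjective, since its image contains all differences $\omega'-\omega$ as above, as well as elements of all types that occur in $\ker\pi$.
\end{proof}

We denote by $\mathbf 1$ a column of ones.

\begin{lemma}
Let $Q$ be a matrix over $t\Z_+[t]$ without zero rows, with rows indexed by a disjoint union $V\cup U$ and columns indexed by $V$. Assume that its restriction $Q_V$ to $V\times V$ describes a primitive graph of spectral radius $\mu>1$. Let $\alpha$ be a column over $t\Z_+[t]$, indexed by $V\cup U$, with $\alpha_V\neq0$, and let $b,l\in\N$. Then for all large $N$ there is a column $h$ over $t\Z_+[t]$, indexed by $V$ and extended by zero to $U$, such that
$$
\alpha+Qh-h\geq b\,(t^N+\dots+t^{N+l})\mathbf 1.
$$
\end{lemma}

\begin{proof}
Denote the right side by $\beta$, and consider the power series
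$$
s=(I-Q_V)^{-1}(\alpha_V-\beta_V).
$$
The $n$-th coefficients of the entries of $(I-Q_V)^{-1}$ are asymptotic to positive multiples of $\mu^n$. The contribution of $\beta_V$ vanishes for $n<N$, and it is $O(\mu^{n-N})$ for $n\geq N$. So there are $c>0$ and $n_1$ such that, for all large $N$, we have $s\geq0$, and the $n$-th coefficients of $s$ are at least $c\mu^n$ for $n\geq n_1$.

Let $N\geq\deg\alpha$, and let $h$ be the part of $s$ of degree at most $N+l$. On $V$, the column $\alpha-\beta+Qh-h$ vanishes in degrees up to $N+l$, and it equals $Qh$ in higher degrees. On $U$, the coefficients of $Qh$ in degrees $N,\dots,N+l$ are at least $c\mu^{N-\deg Q}$, which exceeds $b$ for large $N$.
\end{proof}

The next lemma concentrates a quotient of a dimension module on a union of cycles.

\begin{lemma}
Let $G_0$ be a primitive graph of spectral radius $\lambda>1$, and let $E=E(G_0)$. Let $E_0\subset E$ be a submodule on which the weight is not identically zero, and such that $t$ acts with finite order on $E/E_0$. Let $\pi:E\to E/E_0$ be the quotient map. There is a finite set $\Theta\subset E/E_0$ such that for every $L\in\N$ there are a primitive graph $G$, an identification of $E(G)$ with $E$, and a null set $\Omega\subset V(G)$ with the following properties, in which the vertices outside $\Omega$ are called ordinary.

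\textup{(a)} $\pi$ vanishes on the ordinary vertices. It maps $\Omega$ into $\Theta$, and takes there every value of $\Theta$ at least $L$ times.

\textup{(b)} The edges inside $\Omega$ form a permutation of $\Omega$, which multiplies the values of $\pi$ by $t^{-1}$.

\textup{(c)} The edges from an ordinary vertex $v$ into $\Omega$ have distinct endpoints. The set $J(v)$ of these endpoints is empty or a null set.

\textup{(d)} There are at least as many ordinary vertices $v$ with $J(v)=\Omega$ as there are partitions of $\Omega$. Each of them is the end of a path of length $L$ through ordinary vertices.
\end{lemma}

\begin{proof}
Take an element of $E_0$ of positive weight. After multiplication by a large power of $t^{-1}$ it is a sum $q_1+\dots+q_k$ of vertices of $G_0$, in which every vertex occurs. Set
$$
\Theta=\{t^j\pi(q_i):j\in\Z,\ 1\le i\le k\}.
$$
This set is finite, and it generates the group $E/E_0$. We can assume that $L\geq2$, and that $L$ is as large as Lemma 3.2 requires for $\Theta$.

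We first isolate $k$ cycles. Let $m_0$ be the order of $t$ on $E/E_0$. Choose a multiple $m\geq Lm_0$ of $m_0$ so large that there are $k$ distinct orbits of least period $m$, with the $i$-th orbit passing through $q_i$. Choose two further orbits, with coprime periods. Pass to a higher block graph in which these $k+2$ orbits are disjoint simple cycles, with no further edges between their vertices. Its module is $E$, where a vertex, being a path in $G_0$, is identified with its terminal vertex. On the $i$-th cycle select a vertex $v_i$ that is identified with $q_i$.

Eliminate the other vertices of the $k$ cycles from the relations by substitution, and let $V$ be the set of the remaining vertices. We obtain an irreducible matrix over $t\Z_+[t]$ with a monomial $t^m$ in each position $(v_i,v_i)$. Let $Q$ be this matrix with these $k$ monomials removed. Then $Q$ is still irreducible, and it contains the two further cycles. So it describes a primitive graph of spectral radius greater than one.

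Introduce generators $g_i=t^mv_i$ and $u_i=(1-t^m)v_i$, and replace the generator $v_i$ by $(1-t^m)v_i$. The old $v_i$ is the sum of the new $v_i$ and $g_i$. Set $U=\{u_1,\dots,u_k\}$, and extend $Q$ by giving $u_i$ the same row as $v_i$. Then $E$ is presented by
\begin{align*}
g_i&=t^mg_i+t^mu_i,&&1\le i\le k, \tag{3.1}\\
v&=\sum_{v'\in V}Q_{vv'}v'+\gamma_v,&&v\in V\cup U, \tag{3.2}
\end{align*}
where $\gamma_v=\sum_iQ_{vv_i}g_i$. We have $\pi(g_i)=\pi(q_i)$ and $\pi(u_i)=0$. Let $\Omega$ be the set of the $km$ monomials $t^jg_i$, $0\le j<m$. We also write $\Omega$ for their sum. Then $\pi(\Omega)=0$.

Next we change the generators in $V$. Let $c$ be a column of $\Lambda$-combinations of the $g_i$ that vanishes on $U$. Replacing each $v$ by $v-c_v$ preserves (3.1) and $Q$, and it replaces $\gamma$ by $\gamma+Qc-c$. Apply Lemma 3.3, with $b=1$, $l=m$ and a common large $N=a$, to the column of the coefficients of each $g_i$ in $\gamma$. After the resulting change of generators,
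$$
\gamma=\gamma^0+t^a\Omega\,\mathbf 1,
$$
where $\gamma^0$ has coefficients in $t\Z_+[t]$.

For the present generators $v\in V$ choose $c_v^0\in\Z^\Omega$ with $\pi(c_v^0)=\pi(v)$, and set $c^0=0$ on $U$. Apply Lemma 3.3 to $\alpha=t^a\mathbf 1$, with $l=m+\deg Q$, with a large $b$, and with a large multiple $N$ of $m$. Change the generators by $c=t^Nc^0+h\Omega$. Now $\pi$ vanishes on $V\cup U$, and
$$
\gamma=\gamma^0+t^N(Qc^0-c^0)+(t^a\mathbf 1+Qh-h)\Omega.
$$
For large $b$ this has coefficients in $t\Z_+[t]$.

By (3.1) we may replace a term $t^jg_i$ of (3.2) by $t^{j+m}g_i+t^{j+m}u_i$. In this way we move all terms of $\gamma$ into the degrees $N_1,\dots,N_1+m-1$, where $N_1>L$ is a large multiple of $m$. This adds nonnegative multiples of the $u_i$ to the right sides of (3.2), and it turns $\gamma_v$ into
$$
t^{N_1}(y_v+n_v\Omega),\qquad n_v\geq b.
$$
Here $y_v\in\Z^\Omega$ is the reduction of $(\gamma^0+Qc^0-c^0)_v$ modulo $t^m-1$, which does not depend on $b$ or $N$. The relation for $v$ shows that $\pi(y_v)=0$. By Lemma 3.2, $y_v$ is an integer combination of null sets. Also $-J=(\Omega\setminus J)-\Omega$. Hence for large $b$ the vector $y_v+n_v\Omega$ is a sum of null sets, among which $\Omega$ occurs as often as we wish.

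We let $G$ be the graph of this presentation. There are edges from $t^jg_i$ to $t^{j-1}g_i$ for $0<j<m$, an edge from $g_i$ to $t^{m-1}g_i$, and a path of length $m$ from $g_i$ to $u_i$. A term $t^jv'$, $v'\in V\cup U$, in the relation for $v$ gives a path of length $j$ from $v$ to $v'$. A term $t^{N_1}J$, with $J$ a null set, gives a path of length $N_1-1$ from $v$ to a new vertex, which has one edge to each element of $J$.

The graph $G$ contains the graph of $Q_V$. There are paths from $V$ to all of $\Omega$, from $\Omega$ to all of $U$, and from each $u_i$ to $V$. So $G$ is primitive. Properties (a)--(d) hold by construction.
\end{proof}

We regard $(Y,S^p)$ as a subshift whose symbols are the words of length $p$ of $Y$.

\begin{lemma}
Let $\lambda>1$ be a Perron number. Let finitely many pairs $(p,M)$ be given, where $p\in\N$, and where $M$ is a nonzero finitely generated $\Z[\lambda^{\pm p}]$-submodule of $\Q(\lambda)$. There is a mixing sofic system $Y$ of entropy $\log\lambda$ such that, for each of these pairs, $(Y,S^p)$ is presented by a flexible graph with spectral radius $\lambda^p$ and weight group $M$.
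\end{lemma}

\begin{proof}
Let $G_0$ be given by Lemma 3.1, with module $E$ and weight $w$. Let $f$ be the minimal polynomial of $\lambda$, and let $E_f\subset E$ be the kernel of $f(t^{-1})$. There is an $m_1\in\N$ such that $(t^{m_1}-1)E\subset E_f$. In particular $w$ is not zero on $E_f$. As $E_f\otimes\Q$ is one-dimensional over $\Q(\lambda)$, the weight is injective on $E_f$. We identify $E_f$ with $w(E_f)$.

Since $\lambda$ is a Perron number, $\Q(\lambda^p)=\Q(\lambda)$. So $M$ and $E_f$ are finitely generated $\Z[\lambda^{\pm p}]$-modules that span $\Q(\lambda)$ over $\Q$. Weights can be rescaled, so we may multiply each $M$ by a positive integer. We can therefore assume that there is an $e\in\N$ such that for all pairs
$$
eE_f\subset M\subset E_f.
$$
Set $E_0=eE_f$. The module $E_f/E_0$ is finite. Choose a multiple $m_2$ of $m_1$ such that $t^{m_2}=1$ on it. On $E/E_0$ we then have $(t^{m_2}-1)^2=0$ and $e(t^{m_2}-1)=0$. Hence $t^{em_2}=1$ on $E/E_0$.

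Apply Lemma 3.4. Take $L$ larger than all $p$, and as large as Lemma 3.2 requires for the images of $\Theta$ in the groups $E/M$. Label all edges of $G$ that end in $\Omega$ by one symbol $*$, and give every other edge a symbol of its own. Let $Y$ be the mixing sofic system so presented. By (b) and (c) a path with label $*\cdots*$ is determined by its length and its endpoints. So every path is determined by its label and its endpoints. Since $E(G)=E$, the spectral radius of $G$ is $\lambda$, and $\ent(Y)=\log\lambda$ by (IV). After a possible change of sign, $w$ is a weight for $G$.

Fix a pair $(p,M)$. Call a nonempty set $J\subset\Omega$ \emph{good} if its sum in $E$ lies in $M$. Null sets are good. We form a labeled graph whose vertices are the ordinary vertices of $G$, regarded as one-point sets, and the good sets. For such a vertex $q$ and a word $a$ of length $p$, consider the endpoints of the paths in $G$ that start in $q$ and carry the label $a$. By (b) and (c) these endpoints are distinct. They form a set $qa$ that is empty, or an ordinary vertex, or a null set, or the image of $q$ under the $p$-th power of the permutation of $\Omega$. In the last case $qa$ is good, because $t^{-p}M=M$. If $qa$ is not empty, we draw an edge with label $a$ from $q$ to $qa$. The vertex $\Omega$ has a loop with label $*^p$.

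For each partition $\mathcal P$ of $\Omega$ into good sets we add a copy $\Omega_{\mathcal P}$ of the vertex $\Omega$. It has the same outgoing edges as $\Omega$, except that the loop is replaced by edges with label $*^p$ to the members of $\mathcal P$. By (d) there are enough edges from ordinary vertices to $\Omega$ for us to redirect one to each $\Omega_{\mathcal P}$. Let $H$ be the resulting graph, and let $B$ be its adjacency matrix.

For every vertex $q$ of $H$ and every word $a$, the endpoints of the edges from $q$ with label $a$ partition $qa$. So every path of $G$ whose length is a multiple of $p$, and that starts in $q$, can be followed in $H$. Also, $\Gamma^+(q)$ is the union of the follower sets of the elements of $q$. It follows that $H$ presents $(Y,S^p)$, and that every vertex of $H$ has a path to every ordinary vertex. Every good set is a member of some $\mathcal P$, since its complement is good or empty. Hence $H$ is irreducible. Having a loop, it is primitive.

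Let $\chi:\Z^{V(H)}\to\Z^{V(G)}$ send each vertex to the set for which it stands. Then $\chi(xB)=\chi(x)A_G^p$. So $w\chi$ is a weight for $H$, with eigenvalue $\lambda^p$ and with values in $M$. Every element of $M$ has the form $t^{ph}\xi$, where $\xi\in\Z^{V(G)}$ also represents an element of $M$. By (a) and Lemma 3.2, $\xi$ is in the image of $\chi$. Hence the weight group of $H$ is $M$.

It remains to check (2.1). Let $w(\chi(z))=0$. Since $w$ is injective on $E_f$, the vector $\chi(z)$ vanishes in $E$. So $zB^h\in\ker\chi$ for some $h$. By Lemma 3.2 the kernel of $\chi$ is generated by the differences $\Omega_{\mathcal P}-\Omega$ and by the formal differences $(J\cup J')-J-J'$, where $J,J'$ are disjoint good sets. The former are differences of twins. The latter are equal to $(\Omega_{\mathcal P}-\Omega_{\mathcal P'})B$, where $\mathcal P$ contains $J\cup J'$, and where $\mathcal P'$ arises by splitting this member into $J$ and $J'$. Hence $\ker\chi\subset\Delta+\Delta B$.
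\end{proof}

\section{Surjective homomorphisms}

In this section $H$ is a flexible graph with adjacency matrix $B$, spectral radius $\lambda>1$ and weight $w$, and $Y$ is the sofic system that it presents. We let $G$ be any primitive graph with spectral radius $\lambda$ and with a weight $r$ such that
$$
M(r)=M(w)=M.
$$

A \emph{term} is an expression $t^aq$, where $q\in V(H)$ and $a\in\Z$. Its level is $a$ and its weight is $\lambda^{-a}w(q)$. We consider finite formal sums of terms, in which repeated terms are kept apart. There are two moves. One can \emph{expand} a term $t^aq$ into $t^{a+1}(qB)$, with one new term for each edge that leaves $q$, and one can replace $q$ by a twin. We write $P\Rightarrow P'$ for a \emph{derivation}, that is, a finite sequence of moves that leads from $P$ to $P'$.

Derivations preserve weight. In a derivation each term $t^{a'}q'$ of $P'$ has an ancestor $t^aq$ in $P$, and it has a word $\omega$ of length $a'-a$, which is formed by the labels of the edges that were used. For every term $t^aq$ of $P$,
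\begin{equation*}
\Gamma^+(q)=\bigcup\omega\,\Gamma^+(q'), \tag{4.1}
\end{equation*}
where the union is over its descendants in $P'$.

Let $\nu$ be the left Perron vector of $B$ with $w(\nu)=1$. A nonzero $x\in\Z_+^{V(H)}$ is \emph{$\eta$-balanced} if $\|x-w(x)\nu\|_\infty\le\eta\,w(x)$. Sums of $\eta$-balanced vectors are $\eta$-balanced. For nonzero $x\geq0$ the vector $xB^j$ is $\eta$-balanced for large $j$.

\begin{lemma}
There are $\eta>0$ and $k\in\N$ with the following property. For every nonzero $x\in\Z_+^{V(H)}$ and all sufficiently large $j$, one has
$$
x\Rightarrow t^{j+k}(x'B^k)
$$
for all $\eta$-balanced $x'$ with $w(x')=\lambda^jw(x)$.
\end{lemma}

\begin{proof}
Apply (2.1) to a basis of $\ker w\subset\Z^{V(H)}$, and multiply by suitable powers of $B$. This gives $k,k'\in\N$ and homomorphisms $\delta_i:\ker w\to\Delta$ such that
$$
zB^k=\sum_{1\le i\le k'}\delta_i(z)B^i,\qquad z\in\ker w.
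$$
Set $z=x'-xB^j$. For large $j$ we have $\|z\|_\infty\le2\eta\lambda^jw(x)$. Expand $x$ to level $j+k-k'$. Then, for $i=k',\dots,1$ in turn, add $\delta_i(z)$ to the vector at level $j+k-i$, and expand all terms. We end with $xB^{j+k}+zB^k=x'B^k$.

The vectors that occur at level $j+k-i$ differ from $xB^{j+k-i}$ by at most $C\|z\|_\infty$. For large $j$ the entries of $xB^{j+k-i}$ are at least $c\lambda^jw(x)$. The constants $C,c>0$ do not depend on $x$ or $\eta$. With $\eta=c/(2C)$ all vectors that occur are therefore nonnegative. Two nonnegative vectors that differ by an element of $\Delta$ have the same total on each class of twins. So one is obtained from the other by replacing vertices by twins.
\end{proof}

We fix $\eta$ and $k$. By Lemma 2.1(a) there are an $h$ and $\eta$-balanced vectors $x_v$, $v\in V(G)$, with $w(x_v)=\lambda^hr(v)$. The sum
$$
R_v=t^{h+k}(x_vB^k)
$$
has weight $r(v)$.

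\begin{lemma}
Let $C$ be a nonempty compact-open set of paths of $G$, and let $P$ be a sum of weight $r(C)$. For all large $n$ there is a derivation
$$
P\Rightarrow\sum_{|u|=n,\ [u]\subset C}t^nR_{\ter(u)}
$$
in which, for each $u$, all terms of $t^nR_{\ter(u)}$ have the same ancestor.
\end{lemma}

\begin{proof}
Since $M(w)=M(r)$, Lemma 2.1(b) gives a partition of $C$ into compact-open sets whose weights are those of the terms of $P$. So we can assume that $P$ is a single term $t^aq$. The vector $\sum_ux_{\ter(u)}$ is $\eta$-balanced, and it has weight $\lambda^{n+h-a}w(q)$. Apply Lemma 4.1 with $x=q$.
\end{proof}

Lemma 4.2 codes long blocks. The next lemma codes a subsystem one symbol at a time. For a path $\gamma$ and an edge $e$ that can follow it, we denote by $\gamma*e$ the path $\gamma e$ with its first edge removed.

\begin{lemma}
Let $G'$ be an essential graph of spectral radius less than $\lambda$, and let $\iota:G'\to H$ be a graph homomorphism that is right closing on $X_{G'}$. Let $r'$ be a positive vector over $M$ with $A_{G'}r'\le\lambda r'$. Then there are $K,K'\in\N$, and for the paths $\gamma$ of length $K$ in $G'$ there are sums $P_\gamma$ of weight $r'(\ter(\gamma))$ and derivations
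\begin{equation*}
P_\gamma\Rightarrow\sum_e tP_{\gamma*e}+P'_\gamma, \tag{4.2}
\end{equation*}
where $P'_\gamma$ may be empty, with the following properties.

\textup{(a)} Along $K'$ consecutive steps $\gamma\mapsto\gamma*e$, all terms of the last sum have the same ancestor in the first sum. Along a point $x\in X_{G'}$, the words of these common ancestors spell the label sequence of $\iota(x)$, up to a fixed shift.

\textup{(b)} If $v\in V(G)$ and $r(v)=r'(\ter(\gamma))$, then $R_v\Rightarrow P_\gamma$.
\end{lemma}

\begin{proof}
Set $T=\lambda^{-1}A_{G'}$. Let $s$ be a positive vector over $M$ with $Ts\le s$. From every vertex there is a path to the support of $s-Ts$, since otherwise a subgraph of $G'$ would have the eigenvalue $\lambda$. Choose a vector $\delta$ over $M$ that satisfies $0<\delta<s-Ts$ on this support and vanishes elsewhere. We call $s'=s-\delta$ a reduction of $s$. It satisfies
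$$
0<Ts\le s'\le s,\qquad s'-Ts'=(s-Ts-\delta)+T\delta\geq0.
$$
The support of $s'-Ts'$ contains the support of $s-Ts$ and its predecessors. So finitely many reductions lead to a vector for which $Ts<s$ holds in every coordinate.

As $\iota$ is right closing, there is a $d$ such that paths of length $d$ with the same initial vertex and the same image have the same first edge. For $\alpha\in V(G')$ let $C(\alpha)$ be the union of the cylinders $[\iota(\gamma)]$ over the paths $\gamma$ of length $d$ from $\alpha$. Then, as $e$ runs over the edges that leave $\alpha$,
\begin{equation*}
\text{the sets }\iota(e)C(\ter(e))\text{ are disjoint subsets of }C(\alpha). \tag{4.3}
\end{equation*}
So the vector $s_0$ of the weights of the $C(\alpha)$ satisfies $Ts_0\le s_0$. By Lemma 2.1(b) we can realize a reduction of $s_0$ by removing from each $C(\alpha)$ a compact-open part of the complement of the subsets in (4.3). This preserves (4.3). We can therefore assume that $Ts_0<s_0$.

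Let $r''$ be obtained from $r'$ by reductions, with $Tr''<r''$, and choose $j$ such that $\lambda^jr''>s_0$. On the segment from $s_0$ to $\lambda^jr''$ the inequality $Ts<s$ holds with a uniform margin. Subdivide the segment finely, and move the points of subdivision slightly so that their entries lie in $M$. Continue with the reductions of $r'$, multiplied by $\lambda^j$ and taken in reverse order. We obtain vectors over $M$ with
\begin{equation*}
s_0\le s_1\le\dots\le s_K=\lambda^jr',\qquad Ts_{i+1}\le s_i\quad(0\le i<K). \tag{4.4}
\end{equation*}

For the paths $\gamma$ of length $i\le K$ we now construct compact-open sets $C(\gamma)$ of weight $\lambda^{-i}s_i(\ter(\gamma))$, such that for $|\gamma|<K$
\begin{equation*}
\text{the sets }C(\gamma e)\text{ are disjoint subsets of }C(\gamma),\qquad \iota(e)C(\gamma)\subset C(e\gamma). \tag{4.5}
\end{equation*}
Assume this done up to length $i$, and let $|\gamma|=i$. Write $e_1$ for the first edge of $\gamma e$. Then, as $e$ varies,
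\begin{equation*}
\text{the sets }\iota(e_1)C(\gamma*e)\text{ are disjoint subsets of }C(\gamma). \tag{4.6}
\end{equation*}
For $i=0$ this is (4.3). For $i>0$ it follows from the two parts of (4.5), applied to $\gamma$ without its first edge. The sets in (4.6) have the weights $\lambda^{-i-1}s_i(\ter(e))$. If $i<K$, then by (4.4) and Lemma 2.1(b) we can enlarge them to disjoint subsets $C(\gamma e)$ of $C(\gamma)$ of the weights $\lambda^{-i-1}s_{i+1}(\ter(e))$. This completes the induction. Note that (4.6) also holds for $i=K$.

Choose $K'$ so large that each $C(\gamma)$, $|\gamma|=K$, is a union of cylinders $[\beta]$ of length $K'$. Set
$$
P_\gamma=t^{j+K'-K}\sum_{|\beta|=K',\ [\beta]\subset C(\gamma)}\ter(\beta).
$$
This sum has weight $r'(\ter(\gamma))$. Expand all its terms once. By (4.6) the paths $\iota(e_1)\beta$, where $\beta$ indexes a term of $P_{\gamma*e}$, index distinct terms of the expansion. This gives (4.2).

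The ancestor of the term $\beta$ of $P_{\gamma*e}$ is indexed by $\iota(e_1)\beta$ without its last edge, and the word of the term is the label of that edge. Going back $K'$ steps, we arrive at the image under $\iota$ of the $K'$ first edges that were removed in these steps. This proves (a). Increasing $K'$ by one expands all terms of $P_\gamma$. So (b) holds for large $K'$ by Lemma 4.1.
\end{proof}

\begin{theorem}
Let $\rho:X_G\to X$ be a right closing surjective homomorphism, and let $Z$ be a proper, possibly empty, subshift of $X$. Then there is a surjective homomorphism $\varphi:X_G\to Y$ such that $\varphi(x)=\varphi(x')$ whenever $\rho(x)=\rho(x')\in Z$.
\end{theorem}

\begin{proof}
Choose $n\geq2$ such that Lemma 4.2 applies, at all lengths from $n$ on, to $R_v$ and the set of all paths from $v$, for every $v\in V(G)$. We also take $n$ larger than the period of some point of $X_G$.

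\smallskip
\emph{The subsystem.} Choose a word of $X$ that occurs neither in $Z$ nor in a point of period less than $n$. Let $W\subset X$ be the subshift that avoids this word. Then $\widehat W=\rho^{-1}(W)$ is of finite type. It contains $\rho^{-1}(Z)$ and all points of $X_G$ of period less than $n$. By (IV), both $W$ and $\widehat W$ have entropy less than $\log\lambda$.

Choose $n_0$ such that $X_H$ has at least as many points of each least period greater than $n_0$ as $W$ has. Let $O$ be the set of points of $W$ of period at most $n_0$. Consider the block map on $W$ with a long window, that writes a special symbol if the word in the window occurs in $O$, and that writes the word itself otherwise. It sends $O$ to a fixed point and identifies nothing else. Indeed, a point outside $O$ shows one of its words, and from there it can be recovered in both directions, since a long word of $O$ extends in only one way within $O$. As $H$ has a loop, the image embeds into $X_H$ by (II). The resulting homomorphism $\theta:W\to X_H$ is right closing, and so is $\theta\rho$.

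For $b\geq2n$ let $G'$ be the graph whose vertices and edges are the words of $\widehat W$ of lengths $b$ and $b+1$. For large $b$ it presents $\widehat W$, and $\theta\rho$ is given, up to a shift, by a graph homomorphism $\iota:G'\to H$. Apply Lemma 4.3 with $r'(\alpha)=r(\ter(\alpha))$.

Call a path of $G$ of length $b+1$ \emph{forbidden} if it is not a word of $\widehat W$. A path $\gamma$ of length $K$ in $G'$ is a path of length $b+K$ in $G$. Call an edge $e$ of $G$ an \emph{exit} for $\gamma$ if $\gamma e$ ends in a forbidden path. By (4.2) the weight of $P'_\gamma$ is the total weight of the cylinders of the exits. In particular $P'_\gamma$ is empty if there are no exits. Choose $n'\geq2n$ such that Lemma 4.2 applies at length $n'$ to each nonempty $P'_\gamma$ and the union of these cylinders.

\smallskip
\emph{Cutting a point into blocks.} Let $F\subset X_G$ be given by (III), and let it depend on the coordinates in $[-f,f]$. Set
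$$
d=b+f+2n+n',\qquad L=b+K+d.
$$
Let $x\in X_G$. We call $\tau\in\Z$ an \emph{anchor} if $S^{\tau-d}x\in F$, and we call $\tau$ \emph{calm} if $x_{[\tau-L,\tau)}$ is a word of $\widehat W$. Anchors are at least $n$ apart. We define the successor $\tau^+$ of $\tau$ as follows.

If $\tau$ is calm and $x_{[\tau-b,\tau]}$ is not forbidden, then $\tau^+=\tau+1$, which is calm again. We call this a \emph{short step}. If $\tau$ is calm and $x_{[\tau-b,\tau]}$ is forbidden, then $\tau^+=\tau+n'$. If $\tau$ is not calm, then $\tau^+$ is the anchor in $[\tau+n,\tau+2n)$ if there is one, and $\tau^+=\tau+n$ otherwise. In all cases $\tau^+-\tau\le n'$.

We claim that all chains of successors that start at or before a time $i$ pass through a common time in $[i,i+L+n'+d]$.

Assume first that $x_{[\tau-b,\tau]}$ is forbidden for some $\tau\in[i,i+L+n']$. This path has no period less than $n$. So by (III) there is an anchor $a\in[\tau-b+d,\tau+d]$. No time in $(\tau,a]$ is calm. Each chain has a member in $(\tau,\tau+n']$, and this member is at most $a-n$. From a time in $(\tau,a-n]$ the chain moves to $a$, or to a time that is again at most $a-n$. Hence all chains pass through $a$.

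If there is no such $\tau$, then all times in $[i+L,i+L+n']$ are calm. Each chain enters this interval, and it then proceeds by short steps to $i+L+n'$. The claim is proved.

It follows that there is a unique bi-infinite chain of successors. We call its members the \emph{cuts} of $x$. Whether $\tau$ is a cut depends only on a window of bounded length to the left of $\tau$.

\smallskip
\emph{The coding.} The \emph{state} at a cut $\tau$ is the path $s=x_{[\tau-L-d-f,\tau)}$. It determines whether $\tau$ is calm, and it determines the anchors in $[\tau+n,\tau+2n)$. So it determines the set $\mathcal U_s$ of the possible paths $u=x_{[\tau,\tau^+)}$. We denote the state that follows by $s\cdot u$. If $\tau$ is calm, we set $P_s=P_\gamma$, where $\gamma$ consists of the last $b+K$ edges of $s$. Otherwise we set $P_s=R_{\ter(s)}$. For every state we fix a derivation
\begin{equation*}
P_s\Rightarrow\sum_{u\in\mathcal U_s}t^{|u|}P_{s\cdot u}. \tag{4.7}
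\end{equation*}
For a state that is not calm we use Lemma 4.2. For a calm state we use (4.2), followed by Lemma 4.2 for $P'_\gamma$. Wherever Lemma 4.2 produces $R_{\ter(u)}$ and $s\cdot u$ is calm, we continue with Lemma 4.3(b).

Unless $u$ is a short step, all terms of $t^{|u|}P_{s\cdot u}$ have the same ancestor in (4.7). Together with Lemma 4.3(a), this shows that all terms at the $K'$-th cut after a cut $\tau$ have the same ancestor at $\tau$. Denote this ancestor by $t^{a(\tau)}q(\tau)$. It depends on a bounded window of $x$, and it is the ancestor of the term that is selected in the same way at $\tau^+$. Let $\omega(\tau)$ be the word of the latter term in (4.7). We set
$$
\varphi(x)_{[\tau+a(\tau),\ \tau^++a(\tau^+))}=\omega(\tau).
$$
The levels $a(\tau)$ are bounded, so these intervals tile $\Z$. The map $\varphi$ is continuous and commutes with $S$. By (4.1) we have $\omega(\tau)\Gamma^+(q(\tau^+))\subset\Gamma^+(q(\tau))$, and therefore $\varphi(x)\in Y$.

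On $\widehat W$ all steps are short. By Lemma 4.3(a), $\varphi(x)$ is there a fixed shift of the label sequence of $\theta\rho(x)$. So it depends only on $\rho(x)$.

\smallskip
\emph{Surjectivity.} Take a point $x$, a cut $\tau$ with state $s$, a term $t^aq$ of $P_s$, and any $\xi\in\Gamma^+(q)$. By (4.1) and (4.7) there are a $u\in\mathcal U_s$ and a descendant of $t^aq$ in $t^{|u|}P_{s\cdot u}$, with word $\omega$ and vertex $q'$, such that $\xi\in\omega\Gamma^+(q')$. Repeating this, we continue $x_{(-\infty,\tau)}$ to a point $x'$. At each cut of $x'$ from $\tau$ on we have chosen a term, and each of these is the ancestor of the next. So they are the terms that are selected in the definition of $\varphi(x')$. Hence $\varphi(x')_{[\tau+a,\infty)}=\xi$. As $H$ is irreducible, every word of $Y$ occurs in some $\xi\in\Gamma^+(q)$. It follows that $\varphi(X_G)=Y$.
\end{proof}

\section{Common factors}

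\begin{theorem}
For every Perron number $\lambda$ there is a topologically mixing sofic system $Y_\lambda$ of entropy $\log\lambda$ that is a factor of every topologically mixing sofic system $X$ of almost finite type with $\ent(X)\geq\log\lambda$. In particular, $Y_\lambda$ is a finite-to-one factor of every topologically mixing subshift of finite type of entropy $\log\lambda$.
\end{theorem}

\begin{proof}
For $\lambda=1$ take a point. Let $\lambda>1$. By the Jordan--Zassenhaus theorem, the order $\Z[\lambda]$ has finitely many classes of nonzero ideals, invertible or not. So there are finitely many nonzero finitely generated $\Z[\lambda^{\pm1}]$-modules $M_1,\dots,M_I\subset\Q(\lambda)$, such that every other one is obtained from one of them by multiplication with a positive element of $\Q(\lambda)$. Let $Y_\lambda$ be given by Lemma 3.5 for the pairs $(1,M_i)$, with flexible presentations $H_i$.

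If $\ent(X)>\log\lambda$, then $X_{H_1}$ is a factor of $X$ by (V), and so is $Y_\lambda$.

Let $\ent(X)=\log\lambda$, and let $\rho:X_G\to X$ be the Fischer cover. The graph $G$ has a weight $r$ with $M(r)=M_i$ for some $i$. Let $Z\subset X$ be the subshift that avoids a fixed synchronizing word. Points outside $Z$ have a single preimage under $\rho$. So the surjective homomorphism $\varphi:X_G\to Y_\lambda$ of Theorem 4.4 is constant on the fibers of $\rho$. It induces a homomorphism of $X$ onto $Y_\lambda$, which is finite-to-one by (IV).
\end{proof}

\begin{theorem}
Topologically transitive subshifts of finite type $X_1,\dots,X_I$ have a common finite-to-one factor if and only if their entropies are equal.
\end{theorem}

\begin{proof}
The condition is necessary by (IV). Let the common entropy be $\log\mu$. If $\mu=1$, then the $X_i$ are finite, and we take a point. Let $\mu>1$, let $p_i$ be the period of $X_i$, and let $p$ be the greatest common divisor of the $p_i$.

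The numbers $\mu^{p_i}$ are Perron numbers. If $\mu'$ is a conjugate of $\mu$ with $|\mu'|\geq\mu$, then $(\mu'/\mu)^{p_i}=1$ for all $i$, and so $(\mu'/\mu)^p=1$. Hence $\lambda=\mu^p$ is a Perron number.

Each $X_i$ is a disjoint union of compact-open sets $S^jX_i^0$, $0\le j<p_i$, where $(X_i^0,S^{p_i})$ is conjugate to the edge shift of a primitive graph of spectral radius $\lambda^{p_i/p}$. Let $M_i$ be a weight group of this graph. Let $Y$ be given by Lemma 3.5 for the pairs $(p_i/p,M_i)$. Theorem 4.4, with the identity as $\rho$, gives surjective homomorphisms
$$
\varphi_i:(X_i^0,S^{p_i})\to(Y,S^{p_i/p}).
$$
Let $\widehat Y=Y\times\{0,\dots,p-1\}$ be the tower of height $p$ over $Y$, with its shift $\widehat S$. It is a sofic system of entropy $\log\mu$, and $\widehat S^p(y,0)=(Sy,0)$. The formula
$$
S^jx\mapsto\widehat S^j(\varphi_i(x),0),\qquad x\in X_i^0,\quad 0\le j<p_i,
$$
defines a homomorphism of $X_i$ onto $\widehat Y$. It is finite-to-one by (IV).
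\end{proof}

Lind's argument shows that the factors in these theorems cannot in general be of finite type. Let $\lambda$ be a Perron number of negative trace \cite{L}. Lemma 3.1, carried out with disjoint sets of primes, gives two primitive graphs whose nonzero spectra have only the conjugates of $\lambda$ in common. By Kitchens' theorem \cite{Ki}, the nonzero spectrum of an equal entropy factor of finite type is contained in that of the domain. A common factor of finite type and of entropy $\log\lambda$ would therefore have a negative number of fixed points.

We do not know whether arbitrary topologically mixing sofic systems of equal entropy have a common factor of that entropy.

\end{document}
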